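\documentclass[11pt,letterpaper,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newcommand{\mc}{\mathcal}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bs}{\boldsymbol}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Optimal Instantly Decodable Multicast over the Broadcast Erasure Channel with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter must deliver the same packets to $N$ users over a broadcast erasure channel with ACK/NACK feedback and independent erasures. It may send only XOR combinations, and a user discards any combination that it cannot decode at once. This restriction was known to cost no throughput for $N\le 3$. We prove that it costs no throughput for every $N$ and all erasure probabilities: a backpressure policy is stable at every arrival rate below capacity. Moreover, a block of packets can be delivered in only a bounded expected number of slots more than an ideal code needs, whatever the size of the block. When the erasure probabilities are equal, each user decodes a new packet at every reception, with a bounded expected number of exceptions. The bound is then exponential in $N$, and we show that this is unavoidable. The proofs combine a network of queues with a construction that packs the packets awaiting retransmission into slots without waste.
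\end{abstract}

\section{Introduction}\label{sec:intro}

The multicast capacity of the Broadcast Erasure Channel (BEC) is $1-\max_i\epsilon_i$ packets per slot, where $\epsilon_i$ is the erasure probability of user $i$. With feedback, linear coding over a large enough field makes every reception innovative and so attains this rate \cite{KDF,SSM}. However, the users must store coded packets and solve linear systems, and may wait a long time before they recover anything. Instantly decodable network coding avoids this. The transmitter sends XORs of source packets, and a user who knows all but one of the constituents recovers the remaining one immediately. The technique has a large literature, surveyed in \cite{survey}. Much of it designs heuristics for the completion time and for the decoding delay, i.e.~the number of receptions that give a user no new packet \cite{SV,YSA1,YSA2}. Instant decodability is commonly regarded as being paid for in throughput. Whether it must be, for long blocks and an arbitrary number of users, has to our knowledge remained open.

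For two users, Durvy, Fragouli and Thiran \cite{DFT} gave a policy with zero decoding delay, and showed that no online policy guarantees this for three. Keller, Drinea and Fragouli \cite{KDF} obtained zero delay for three users when the erasures are known in advance. Li, Wang and Lin \cite{LWL} proved that, over independent channels, instantly decodable schemes are asymptotically throughput optimal for at most three users, even under deadlines. For more users with i.i.d. erasures, the virtual queue policy of Sagduyu and Ephremides \cite{SE} was shown to approach capacity as the erasure probability tends to zero. Nguyen \emph{et al.} \cite{NTNB} state that XOR retransmissions reach capacity for any number of users, on the grounds that the losses of the other users can be repaired within the retransmissions for the worst one. The existence of the required combinations is the whole difficulty, and it can fail when erasures are correlated (Example~\ref{ex:corr}).

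Our starting point is the work of Athanasiadou, Gatzianas, Georgiadis and Tassiulas \cite{AGGT} on a different traffic model, multiple unicast sessions. They store each packet in a queue indexed by its Destinations and Listeners, permit an XOR when the Destinations of each constituent are Listeners of all the others, and move packets between queues according to feedback. Code design then reduces to finding the fractions of time for which the permitted combinations should be used, and backpressure does the rest. They find optimal fractions for four users with i.i.d. erasures by symbolic computation. We carry this reduction over to multicast, and solve the resulting flow problem for all $N$ at once.

The idea is the following. If all erasure probabilities equal $\epsilon$, a packet that has been sent $n$ times is still missing at a given user with probability $\epsilon^n$. We treat it as an item of size $\epsilon^n$, and a slot as a bin of size one. It turns out that equal proportions of the sizes $1,\epsilon,\epsilon^2,\ldots$ can always be packed without waste, and that a packing of sizes can be converted into a packing of Destination sets. The first step randomizes the greedy expansion of a number in a non-integer base, due to R\'enyi \cite{Renyi}. The second uses Kingman's paintbox construction \cite{Kingman}. To pass from optimal throughput to bounded delay, we borrow from Courcoubetis and Weber \cite{CW} the principle that waste can stay bounded in the interior of the cone of perfect packings, and from the control of queueing networks the use of safety stocks \cite{Maglaras}.

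The paper makes three contributions.
\begin{enumerate}
\item For every $N$ and all independent erasures, we show that an instantly decodable backpressure policy is stable at every arrival rate below capacity (Theorem~\ref{thm:stab}).

\item We give an online policy that delivers a block of $K$ packets at most $C$ slots later, on average, than an ideal code on the same erasure sequence, where $C$ does not depend on $K$. The expected decoding delay of every user with the largest erasure probability is also at most $C$ (Theorem~\ref{thm:main}). For i.i.d. erasures this covers all users.

\item We determine the limits of this result. For i.i.d. erasures the best constant $C$ is $e^{\Theta(N)}$, and every instantly decodable policy loses a constant fraction of the throughput unless $K$ is exponential in $N$ (Theorem~\ref{thm:lower}). Examples show that independence cannot be dropped, and that bounded decoding delay for all users can be impossible when the erasure probabilities differ.
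\end{enumerate}

Section~\ref{sec:model} fixes the model and Section~\ref{sec:scheme} describes the queues. Section~\ref{sec:pack} contains the packing construction. Random arrivals are treated in Section~\ref{sec:stab}, blocks in Section~\ref{sec:block} and lower bounds in Section~\ref{sec:lower}. Sections~\ref{sec:impl} and \ref{sec:concl} discuss implementation and conclude. Three proofs are deferred to the Appendix.

\section{System model and notation}\label{sec:model}

Vectors are bold and are row vectors, $\ind[\cdot]$ is an indicator, and $x^+=\max(x,0)$.

The set of users is $\N=\{1,\ldots,N\}$, with $N\ge2$. One packet is transmitted in each slot $t=0,1,\ldots$, and $\mc{S}(t)$ is the set of users at which the slot is not erased. We call such a slot a \emph{reception} for these users. The events $\{i\notin\mc{S}(t)\}$ are independent over users and slots, and have probability $\epsilon_i\in(0,1)$. The transmitter learns $\mc{S}(t)$ at the end of slot $t$. We write
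\[
\epsilon=\max_i\epsilon_i,\qquad \epsilon_{\min}=\min_i\epsilon_i,\qquad \B=\{i:\epsilon_i=\epsilon\},
\]
and call the members of $\B$ \emph{bottleneck users}. The history of all slots before $t$ is denoted by $\mc{F}_t$. Source packets are called \emph{native}, and every user must decode all of them.

\begin{definition}\label{def:policy}
An \emph{instantly decodable policy} chooses in each slot a set of native packets, possibly at random and as a function of the past, and transmits their XOR. A user is \emph{served} in the slot if exactly one of these packets is unknown to it. A served user who receives the XOR decodes that packet, and all other receptions are discarded. A slot is \emph{strict} if no user lacks two or more of the chosen packets. A policy is strict if all its slots are.
\end{definition}

The policies that we construct are strict. Our lower bounds hold for all instantly decodable policies. We consider two traffic models.

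\emph{Random arrivals:} The numbers of packets arriving in different slots are i.i.d., independent of the erasures, with mean $\lambda$ and finite variance. A policy is \emph{stable} if the expected number of packets not yet decoded by all users has bounded time averages. No policy is stable for $\lambda>1-\epsilon$, since a bottleneck user decodes on average at most $1-\epsilon$ packets per slot.

\emph{Block delivery:} There are $K\ge1$ packets at time $0$ and no arrivals. Let $T_i$ be the number of slots until user $i$ has decoded them all, and $T_i^*\le T_i$ the number of slots until its $K$-th reception. Put $T=\max_iT_i$ and $T^*=\max_iT_i^*$. Thus $T^*$ is the completion time of an ideal code, and no linear code over any field finishes earlier. The \emph{decoding delay} $W_i$ is the number of receptions among the first $T_i$ slots at which user $i$ decodes nothing. By Wald's identity,
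\begin{equation}\label{eq:wald}
(1-\epsilon_i)\E[T_i]=K+\E[W_i],\qquad (1-\epsilon_i)\E[T_i^*]=K .
\end{equation}
Since $T_i^*$ has variance at most $K/(1-\epsilon)^2$, we also have
\begin{equation}\label{eq:ideal}
\E[T^*]\le\frac{K}{1-\epsilon}+\sum_i\E\big|T_i^*-\E[T_i^*]\big|\le\frac{K+N\sqrt K}{1-\epsilon}.
\end{equation}

\section{Network coding scheme description}\label{sec:scheme}

\subsection{Queue management and coding choices}

Following \cite{AGGT}, a user is a \emph{Destination} of a native packet if it still needs the packet, and a \emph{Listener} if it knows it. In multicast every user is one or the other. We therefore keep one queue $Q_{\D}$ for each nonempty $\D\subseteq\N$, holding the packets whose Destination set is $\D$. New packets enter $Q_{\N}$. The length of $Q_\D$ at the start of slot $t$ is $Q_\D(t)$. The coding rule of \cite{AGGT} now takes the following form.

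\textbf{Basic Coding Rule (BCR)}: A \emph{control} is a family $I$, possibly empty, of pairwise disjoint nonempty subsets of $\N$. Under control $I$, the transmitter sends the XOR of one packet from each queue $Q_\D$ with $\D\in I$.

Such a slot is strict, and it serves exactly the users covered by $I$.

\subsection{Packet movement}

\textbf{Rule for Packet Movement (RPM)}: The packet taken from $Q_\D$ in slot $t$ moves to $Q_{\D-\mc{S}(t)}$, and leaves the system if this set is empty.

Let $P(\D,\D')=\Pr(\D-\mc{S}(t)=\D')$ for nonempty $\D,\D'$. This is zero unless $\D'\subseteq\D$. The matrix $\Gamma=\sum_{n\ge0}P^n=(\Id-P)^{-1}$ gives the expected number of times that a packet starting in $Q_\D$ is sent from $Q_{\D'}$. Each Destination needs on average at most $1/(1-\epsilon)$ transmissions, so
\begin{equation}\label{eq:rowsum}
\sum_{\D'}\Gamma(\D,\D')\le\frac{N}{1-\epsilon}.
\end{equation}

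Suppose that the control is drawn at random, with $a_\D=\Pr(\D\in I)$. The expected change in the vector of queue lengths caused by the transmission is then
\begin{equation}\label{eq:drift}
-\bs{a}(\Id-P).
\end{equation}
Let $\bs{e}_\D$ denote a unit vector. To remove packets from $Q_\N$ at rate $1-\epsilon$ and keep all other queues in balance, $\bs{a}$ must equal $\bs{g}=(1-\epsilon)\bs{e}_\N\Gamma$, that is,
\begin{equation}\label{eq:g}
g_\D=(1-\epsilon)\sum_{n\ge0}\ \prod_{i\in\D}\epsilon_i^n\prod_{i\notin\D}(1-\epsilon_i^n)>0 .
\end{equation}
For a bottleneck user $i$ we have $\sum_{\D\ni i}g_\D=1$. A random control with these marginals must therefore cover every bottleneck user in every slot, with no overlaps. We show next that one exists.

\section{Construction of the Controls}\label{sec:pack}

\subsection{Packing the sizes}

\begin{lemma}\label{lem:list}
For every $\epsilon\in(0,1)$ there is a random list $(n_j)$ of non-negative integers, finite or countable, such that
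\begin{enumerate}
\item $\sum_j\epsilon^{n_j}=1$ almost surely;
\item for every $n\ge0$, the expected number of entries equal to $n$ is $1-\epsilon$;
\item for some $n_0$ and $p_0>0$, the list has, with probability at least $p_0$, three entries not exceeding $n_0$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $\beta=1/\epsilon$ and $X_0=1$. We construct random non-negative integers $M_n$ and bounded random variables $X_n\ge0$ with $\E[X_n]=1$. Given $X_{n-1}$, put
\[
b_n=\E\lfloor\beta X_{n-1}\rfloor\ge\beta\,\E[X_{n-1}]-1=\beta-1>0 .
\]
Using an independent coin, let $M_n=\lfloor\beta X_{n-1}\rfloor$ with probability $(\beta-1)/b_n$, and $M_n=0$ otherwise. Put $X_n=\beta X_{n-1}-M_n$. Then $\E[M_n]=\beta-1$, $0\le X_n\le\beta^n$ and $\E[X_n]=1$.

By induction, $\sum_{k=1}^nM_k\epsilon^k=1-\epsilon^nX_n\le1$. The infinite sum is thus at most $1$, and its mean is $(\beta-1)\epsilon/(1-\epsilon)=1$. Hence it equals $1$ almost surely.

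With probability $1-\epsilon$, let the list consist of the single entry $0$. With probability $\epsilon$, let it contain $M_n$ copies of each $n\ge1$. Properties 1 and 2 follow, since $\epsilon(\beta-1)=1-\epsilon$.

For property 3, take $n$ with $\epsilon+\epsilon^n<1$. The list contains $n$ with positive probability. In that case all its entries are positive, so by property 1 there are at least three of them. The third smallest entry is finite, and hence is at most some fixed $n_0$ with positive probability.
\end{IEEEproof}

\subsection{Packing the Destination sets}

\begin{lemma}\label{lem:pack}
There is a random control $I$ with $\Pr(\D\in I)=g_\D$ for every nonempty $\D\subseteq\N$.
\end{lemma}

\begin{IEEEproof}
Draw the list of Lemma~\ref{lem:list}. Then, independently for each user $i$, assign $i$ to entry $j$ with probability $\epsilon_i^{n_j}$, and to no entry with the remaining probability. This is possible because $\sum_j\epsilon_i^{n_j}\le\sum_j\epsilon^{n_j}=1$. Let $\D_j$ be the set of users assigned to entry $j$. These sets are disjoint, so the nonempty ones form a control $I$. A nonempty set $\D$ occurs at most once among them. Therefore
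\[
\Pr(\D\in I)=\E\sum_j\ind[\D_j=\D]=\E\sum_j\prod_{i\in\D}\epsilon_i^{n_j}\prod_{i\notin\D}(1-\epsilon_i^{n_j}),
\]
which equals \eqref{eq:g} by property 2.
\end{IEEEproof}

The list only serves to define the distribution of $I$. The transmitter does not need to know how often a packet has actually been sent.

\begin{example}
Let $N=4$ and $\epsilon_i=1/2$. Here one may take the lists $(0)$ and $(1,2,3,\ldots)$, each with probability $1/2$. The control is a partition of $\N$. Each partition with block sizes $4$, $3{+}1$, $2{+}2$, $2{+}1{+}1$, $1{+}1{+}1{+}1$ has probability $168$, $12$, $7$, $11$, $12$, respectively, in units of $1/315$. Adding up, a given set of size $4,3,2,1$ is a block with probability $168,12,18,57$ in the same units, in agreement with \eqref{eq:g}.
\end{example}

\subsection{Perturbing the flows}

For block delivery we must correct random fluctuations of the queues while still covering every user. Let $\DD$ be the family of subsets of $\N$ with at least two elements, and put
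\begin{equation}\label{eq:r}
\kappa=p_0\,\epsilon_{\min}^{\,n_0N},\qquad r=\frac{(1-\epsilon)\kappa}{N^22^N}<1 .
\end{equation}

\begin{lemma}\label{lem:steer}
For every $\bs\theta\in[-r,r]^{\DD}$ there is a random partition of $\N$ for which the component of \eqref{eq:drift} at each $\D\in\DD$ equals
\[
-(1-\epsilon)\ind[\D=\N]+\theta_\D .
\]
\end{lemma}

\begin{IEEEproof}
Complete the control of Lemma~\ref{lem:pack} to a partition, by adding each uncovered user as a singleton. The marginals on $\DD$ are still $g_\D$. Every partition with at most three blocks has probability at least $\kappa$. Indeed, on the event in property 3, it suffices that the users of each block be assigned to one designated entry not exceeding $n_0$.

For $\D\in\DD$, let $\D^-$ be $\D$ without its largest element. Consider the two partitions
\[
I_\D=\{\D,\ \N-\D\},\qquad I'_\D=\{\D^-,\ \D-\D^-,\ \N-\D\},
\]
with empty blocks omitted. On the coordinates in $\DD$, their indicator vectors differ by $\bs{e}_\D-\bs{e}_{\D^-}$, where $\bs{e}_{\D^-}$ is read as zero if $\D^-$ is a singleton. Each $\bs{e}_\D$ is a telescoping sum of fewer than $N$ such differences. Hence every $\bs{v}\in\mathbb{R}^{\DD}$ can be written as $\sum_\D \mu_\D(\bs{e}_\D-\bs{e}_{\D^-})$ with $\sum_\D\abs{\mu_\D}\le N\|\bs{v}\|_1$. For every $\D$, add $\mu_\D$ to the probability of $I_\D$ and subtract it from that of $I'_\D$. If $\|\bs{v}\|_1\le\kappa/N$, no probability becomes negative. We obtain a random partition whose marginals on $\DD$ are $\bs{g}+\bs{v}$.

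Now extend $\bs\theta$ by zero to the singletons, and let $\bs{v}$ be the restriction of $-\bs\theta\Gamma$ to $\DD$. By \eqref{eq:rowsum} and \eqref{eq:r}, $\|\bs{v}\|_1\le2^NrN/(1-\epsilon)=\kappa/N$. The component of \eqref{eq:drift} at $\D\in\DD$ involves only supersets of $\D$, all of which lie in $\DD$. It therefore equals the corresponding component of $-(\bs{g}-\bs\theta\Gamma)(\Id-P)=-(1-\epsilon)\bs{e}_\N+\bs\theta$.
\end{IEEEproof}

\section{Stabilizing Scheduling Policy}\label{sec:stab}

For random arrivals we apply backpressure \cite{TE}, in the form used in \cite{AGGT}.

\textbf{Algorithm 1}: In slot $t$:
\begin{enumerate}
\item Compute the weights $w_\D=Q_\D(t)-\sum_{\D'}P(\D,\D')Q_{\D'}(t)$.
\item Choose a control $I$ that maximizes $\sum_{\D\in I}w_\D$ and contains only sets of positive weight. The corresponding queues are nonempty.
\item Transmit according to the BCR and apply the RPM.
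\end{enumerate}

\begin{theorem}\label{thm:stab}
For every $N$ and all $\epsilon_1,\ldots,\epsilon_N$, Algorithm 1 is stable whenever $\lambda<1-\max_i\epsilon_i$.
\end{theorem}

\begin{IEEEproof}
Let $\bs{1}$ be the all-one vector. Since $\lambda<1-\epsilon$ and $\bs{g}>0$, there is an $\eta>0$ with $\bs{a}=(\lambda\bs{e}_\N+\eta\bs{1})\Gamma\le\bs{g}$. Keeping each set $\D$ of the control of Lemma~\ref{lem:pack} with probability $a_\D/g_\D$ gives a random control with marginals $\bs{a}$. The maximizing control $I$ is at least as good, so
\[
\sum_{\D\in I}w_\D\ge\sum_\D a_\D w_\D=\lambda Q_\N(t)+\eta\sum_\D Q_\D(t).
\]
The one-slot changes of the queue lengths have bounded second moments. Hence, for a constant $b$,
\[
\E\Big[\sum_\D \big(Q_\D(t+1)^2-Q_\D(t)^2\big)\,\Big|\,\mc{F}_t\Big]
\le b+2\lambda Q_\N(t)-2\sum_{\D\in I}w_\D\le b-2\eta\sum_\D Q_\D(t).
\]
Taking expectations and summing over $t$ shows that the time averages of $\E\sum_\D Q_\D(t)$ have limit superior at most $b/(2\eta)$.
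\end{IEEEproof}

\section{Block Delivery with Bounded Delay}\label{sec:block}

\subsection{The policy}

A partition serves every user, provided that the queues it calls for are nonempty. The policy below builds up a small stock in every queue during the first half of the block and uses it up during the second half. Shortages are then likely only at the very beginning and the very end.

Shortages are recorded by \emph{dummy packets}. If the control contains $\D$ and $Q_\D$ is empty, a dummy is created in $Q_\D$. A dummy contributes nothing to the XOR, but is otherwise selected and moved like any other packet, and is counted in $Q_\D(t)$. Let $J_\D(t)$ be the number of dummies created in $Q_\D$ before slot $t$. Define the \emph{virtual counters} $V_\D(t)=Q_\D(t)-J_\D(t)$, which may be negative. They start from $V_\D(0)=K\,\ind[\D=\N]$ and, under control $I(t)$, satisfy
\begin{equation}\label{eq:V}
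V_\D(t+1)=V_\D(t)-\ind[\D\in I(t)]+\sum_{\D'\in I(t)}\ind[\D'-\mc{S}(t)=\D].
\end{equation}
Thus each counter changes by at most one per slot, and the expected change is \eqref{eq:drift} whether or not any queue is empty.

Let $Y_i(t)$ be $K$ minus the number of receptions of user $i$ before slot $t$. As long as all controls are partitions, \eqref{eq:V} gives
\begin{equation}\label{eq:Y}
\sum_{\D\ni i}V_\D(t)=Y_i(t).
\end{equation}
We measure progress by the leading bottleneck user:
\[
Z(t)=\min_{i\in\B}Y_i(t),\qquad \tau=\min\{t:Z(t)=0\}=\min_{i\in\B}T_i^* .
\]
With $\delta=2^{-N-2}r$, the desired stock at time $t\le\tau$ is $\sigma(t)=\delta\min(Z(t),K-Z(t))$. For $\D\in\DD$ the deviation from the target is
\[
\Delta_\D(t)=\begin{cases}V_\D(t)-\sigma(t), & \D\ne\N,\\ V_\N(t)-Z(t)+2^N\sigma(t), & \D=\N.\end{cases}
\]

\textbf{Algorithm 2}:
\begin{itemize}
\item \emph{Phase 1} (slots $t<\tau$). Set $\theta_\D=-r$ if $\Delta_\D(t)>0$, and $\theta_\D=r$ otherwise. Draw a partition as in Lemma~\ref{lem:steer}, create dummies where needed, and apply the BCR and RPM.
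\item \emph{Phase 2}. Delete all dummies. While some packet has two or more Destinations, send one such packet uncoded.
\item \emph{Phase 3}. Until all queues are empty, send the XOR of one packet from each nonempty queue $Q_{\{i\}}$.
\end{itemize}

The policy is strict. Its performance is governed by the largest amount by which a deviation ever exceeds the stock,
\[
\Xi=\max_{0\le t\le\tau}\ \max_{\D\in\DD}\big(\abs{\Delta_\D(t)}-\sigma(t)\big),
\]
which is non-negative because all terms vanish at $t=0$. The next two lemmas are proved in Appendices~\ref{app:track} and \ref{app:fast}.

\begin{lemma}\label{lem:track}
For every $K$, $\ \E[\Xi]\le3+\dfrac{2^{2N+13}}{(1-\epsilon)r^3}$.
\end{lemma}

\begin{lemma}\label{lem:fast}
For $j\notin\B$, let $F_j=\max_{t<\tau}\big(Z(t)-Y_j(t)+Y_j(\tau)\big)^+$. Then $\E[F_j]$ is bounded uniformly in $K$.
\end{lemma}

\subsection{Performance}

\begin{theorem}\label{thm:main}
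For every $N$ and all $\epsilon_1,\ldots,\epsilon_N$ there is a finite constant $C$ such that, for every block size $K$, Algorithm 2 satisfies
\[
\E[T-T^*]\le C\qquad\text{and}\qquad \E[W_i]\le C\quad\text{for all } i\in\B .
\]
If all $\epsilon_i$ equal $\epsilon$, then $\B=\N$ and one can take $C=c_1^N$, where $c_1$ depends only on $\epsilon$.
\end{theorem}

\begin{IEEEproof}
\emph{Step 1: the counters.} Let $t\le\tau$. From $\abs{\Delta_\D}\le\sigma+\Xi$ and $(2^N+1)\sigma\le Z$ we obtain
\begin{equation}\label{eq:Vbounds}
-\Xi\le V_\D(t)\le2\sigma(t)+\Xi\quad(\D\in\DD,\ \D\ne\N),\qquad
-\Xi\le V_\N(t)\le Z(t)-(2^N-1)\sigma(t)+\Xi .
\end{equation}
A user $i$ belongs to $2^{N-1}-2$ sets of $\DD$ other than $\N$. Subtracting the upper bounds in \eqref{eq:Vbounds} from \eqref{eq:Y} gives, for every $i\in\N$,
\begin{equation}\label{eq:single}
V_{\{i\}}(t)\ge Y_i(t)-Z(t)-2^{N-1}\Xi .
\end{equation}
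At time $\tau$ we have $Z=\sigma=0$, and therefore
\begin{equation}\label{eq:end}
\abs{V_\D(\tau)}\le\Xi\quad(\D\in\DD),\qquad V_{\{i\}}(\tau)\le Y_i(\tau)+2^{N-1}\Xi\quad(i\in\N).
\end{equation}

\emph{Step 2: the dummies.} If the last dummy of $Q_\D$ is created in slot $t<\tau$, then $Q_\D(t)=0$, so that
\begin{equation}\label{eq:last}
J_\D(\tau)=1-V_\D(t).
\end{equation}
By \eqref{eq:Vbounds} and \eqref{eq:single}, it follows that $J_\D(\tau)\le1+\Xi$ for $\D\in\DD$, and that $J_{\{i\}}(\tau)\le1+2^{N-1}\Xi$ for $i\in\B$.

In Phase 1, every reception of user $i$ removes $i$ from the Destination set of exactly one packet. If that packet is native, the user decodes it. A dummy can lose Destination $i$ only once. Hence, for $i\in\B$, Phase 1 contributes at most
\[
\sum_{\D\ni i}J_\D(\tau)\le2^N(1+\Xi)
\]
to $W_i$.

\emph{Step 3: decoding delay.} Let $L$ be the number of native packets with two or more Destinations at time $\tau$, and let $\tau_2$ be the length of Phase 2. By \eqref{eq:end}, Step 2 and \eqref{eq:rowsum},
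\[
L\le\sum_{\D\in\DD}\big(V_\D(\tau)+J_\D(\tau)\big)\le2^N(1+2\Xi),\qquad \E[\tau_2]\le\frac{N\,\E[L]}{1-\epsilon}.
\]
In Phase 3 every unfinished user is served in every slot. Thus $\E[W_i]\le2^N(1+\E[\Xi])+\E[\tau_2]$ for $i\in\B$, which is bounded uniformly in $K$ by Lemma~\ref{lem:track}.

\emph{Step 4: completion time.} Since $T^*\ge T_i^*$ for all $i$, and $T^*\ge\tau$,
\[
T-T^*\le\sum_{i\in\B}(T_i-T_i^*)+\sum_{j\notin\B}(T_j-\tau)^+ .
\]
By \eqref{eq:wald}, a term of the first sum has mean $\E[W_i]/(1-\epsilon)$. Now let $j\notin\B$. There is a $t<\tau$ with $J_{\{j\}}(\tau)\le1-V_{\{j\}}(t)$: use \eqref{eq:last}, or take $t=0$ if no dummy was created in $Q_{\{j\}}$. By \eqref{eq:single} and \eqref{eq:end},
\[
Q_{\{j\}}(\tau)\le1+V_{\{j\}}(\tau)-V_{\{j\}}(t)\le1+2^N\Xi+F_j .
\]
User $j$ lacks at most $L+Q_{\{j\}}(\tau)$ packets when Phase 3 begins. Hence
\[
\E[(T_j-\tau)^+]\le\E[\tau_2]+\frac{\E[L+Q_{\{j\}}(\tau)]}{1-\epsilon},
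\]
which is bounded by Lemmas~\ref{lem:track} and \ref{lem:fast}.

Finally, let all $\epsilon_i$ equal $\epsilon$. The second sum is then empty. Since $p_0$ and $n_0$ depend only on $\epsilon$, \eqref{eq:r} shows that $1/r$ is at most exponential in $N$. All the remaining bounds are polynomial in $2^N$ and $1/r$.
\end{IEEEproof}

The policy is nearly optimal throughout the transmission, and not only at its end.

\begin{corollary}
Under Algorithm 2, for every $i\in\B$ and $k\le K$, the expected number of slots until user $i$ has decoded $k$ packets is at most $(k+C)/(1-\epsilon)$. The expected number of slots until its $k$-th reception is $k/(1-\epsilon)$.
\end{corollary}

\begin{IEEEproof}
By that time the user has had at most $k+W_i$ receptions. Apply Wald's identity.
\end{IEEEproof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Dependence on the number of users}

The next theorem, proved in Appendix~\ref{app:lower}, reconciles Theorem~\ref{thm:main} with the usual view of instantly decodable coding. There is a real loss of throughput, but only for blocks that are not exponentially long in $N$.

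\begin{theorem}\label{thm:lower}
For every $\epsilon\in(0,1)$ there are $c_2>0$ and $N_0$ with the following property. If all $\epsilon_i$ equal $\epsilon$, $N\ge N_0$ and $K\le e^{c_2N}$, then every instantly decodable policy has
\[
\E[T]\ge(1+c_2)\frac{K}{1-\epsilon}.
\]
\end{theorem}

Taking $K=\lfloor e^{c_2N}\rfloor$ and using \eqref{eq:ideal} gives $\E[T-T^*]\ge(c_2K-N\sqrt K)/(1-\epsilon)$. Together with Theorem~\ref{thm:main}, this yields the following.

\begin{corollary}
For i.i.d. erasures with fixed $\epsilon$, as $N\to\infty$,
\[
\sup_K\ \inf\ \E[T-T^*]=e^{\Theta(N)},
\]
where the infimum is over all instantly decodable policies, or over the strict ones.
\end{corollary}

\subsection{Correlated erasures}

The proof of Theorem~\ref{thm:main} uses independence across users only through Lemma~\ref{lem:steer}. The matrix $\Gamma$ and the vector $\bs{g}=(1-\epsilon)\bs{e}_\N\Gamma$ depend continuously on the law of $\mc{S}(t)$, and the proof of that lemma realizes a whole ball of marginals. Hence the lemma, with a smaller $r$, and the existence of a finite $C$ persist for all laws close enough to a given product law. Arbitrary correlation cannot be allowed.

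\begin{example}\label{ex:corr}
Let $N=3$. Let $\mc{S}(t)$ equal $\N$ with probability $5/8$, and each singleton with probability $1/8$. Every user has erasure probability $1/4$, so $\E[T^*]/K\to4/3$. We claim that every instantly decodable policy has $\E[T]\ge19K/14$.

Put $v(0)=v(1)=0$, $v(2)=8/7$ and $v(3)=10/7$. Let $\Phi$ be the sum of $\abs{\D}/3+v(\abs{\D})/4$ over all packets, where $\D$ is the packet's current Destination set. Initially $\Phi=19K/14$, and $\Phi=0$ at time $T$.

In a strict slot, the expected number of decodings is at most $9/4$. At most one constituent has $\abs\D\ge2$, and its $v$-value drops on average by $\frac78\cdot\frac87=1$ if $\abs\D=2$, and by $\frac{10}7-\frac38\cdot\frac87=1$ if $\abs\D=3$. The expected drop of $\Phi$ is thus at most $\frac34+\frac14=1$.

In any other slot at most two users are served, so the expected number of decodings is at most $3/2$. Each decoding lowers a $v$-value by at most $8/7$, so the expected drop of $\Phi$ is at most $\frac12+\frac37<1$. The claim follows.
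\end{example}

\subsection{Users with better channels}

The bound on $\E[W_i]$ in Theorem~\ref{thm:main} cannot be extended from $\B$ to all users.

\begin{example}
Take independent erasures with $(\epsilon_1,\epsilon_2,\epsilon_3)=(0.1,0.1,0.9)$, and let $\omega=\sum_i\E[W_i]$. We claim that $\omega$ grows at least linearly in $K$ under every instantly decodable policy.

Let $u(\D)$ be the probability that user 3 still lacks a packet with Destination set $\D$ after the packet has been repeated until users 1 and 2 both have it. One transmission is enough for both with probability $0.81$, so $u(\N)\le0.81\cdot0.9+0.19\cdot0.9^2<0.883$. Let $U$ be the sum of $u$ over all packets. In a strict slot, $U$ does not increase on average. In any other slot it increases by at most $2$. Such a slot leaves an unfinished user unserved, so the expected number of them is at most $10\omega$.

At time $T'=\max(T_1,T_2)$, $U$ is the number of packets that user 3 lacks. Therefore
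\[
K-0.1\,\E[T']\le\E[U(T')]\le0.883K+20\omega .
\]
Applying \eqref{eq:wald} and \eqref{eq:ideal} to users 1 and 2 gives $\E[T']\le(K+2\sqrt K+\omega)/0.9$. Since $8/9-0.883>0.005$, we conclude that $21\omega\ge0.005K-\sqrt K$.
\end{example}

\section{Implementation Issues}\label{sec:impl}

As usual, we have not counted packet headers. Under the BCR a transmission has at most $N$ constituents, so a header needs at most $N$ packet identifiers. A user decodes with at most $N-1$ XOR operations and never stores a coded packet.

The transmitter keeps $2^N-1$ queues, all of which hold native packets or dummies. Both algorithms use the erasure probabilities, and Algorithm 2 also uses $K$. The maximization in Algorithm 1 can be carried out by dynamic programming over subsets, in $O(3^N)$ arithmetic operations per slot. The policies are therefore suited to small groups of users. By Theorem~\ref{thm:lower}, no instantly decodable policy, however it is computed, approaches capacity for large groups with blocks of polynomial length.

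\section{Conclusions}\label{sec:concl}

We applied the Destination and Listener queues of \cite{AGGT} to multicast over the BEC with feedback, and solved the associated flow problem for any number of users with independent erasures. Instantly decodable XOR coding achieves the multicast capacity. On a block of any size it is slower than an ideal code by only a bounded expected number of slots, and for i.i.d. erasures the best such bound is $e^{\Theta(N)}$.

We have not determined the constant in this exponent. It would also be of interest to describe explicitly the correlated erasure laws for which instant decodability costs no throughput.

\appendix

\subsection{Proof of Lemma~\ref{lem:track}}\label{app:track}

For $t<\tau$, $\D\in\DD$ and $i\in\B$, define
\begin{align*}
\xi_\D(t)&=V_\D(t+1)-V_\D(t)+(1-\epsilon)\ind[\D=\N]-\theta_\D(t),\\
\xi_i(t)&=Y_i(t+1)-Y_i(t)+(1-\epsilon),
\end{align*}
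and set these variables to zero for $t\ge\tau$. By Lemma~\ref{lem:steer}, each is a change of size at most one minus its conditional mean given $\mc{F}_t$. We thus have fewer than $2^N$ martingale difference sequences $\xi$, each bounded by $2$. Let
\[
H_u=\sup_{t\ge u}\ \max_\xi\Big(\Big|\sum_{s=u}^{t-1}\xi(s)\Big|-\frac r4(t-u)\Big)\ge0 .
\]
By Hoeffding's lemma, $\exp\big(\pm\frac r8\sum_{s=u}^{t-1}\xi(s)-\frac{r^2}{32}(t-u)\big)$ is a supermartingale in $t\ge u$. The maximal inequality for non-negative supermartingales gives $\Pr(H_u>x\mid\mc{F}_u)\le2^{N+1}e^{-rx/8}$. Integrating, on the event $\{u<\tau\}$ we get
\begin{equation}\label{eq:Htail}
\E\big[(2H_u-\sigma(u))^+\mid\mc{F}_u\big]\le\frac{2^{N+5}}{r}\,e^{-r\sigma(u)/16}.
\end{equation}

Next we bound $\Xi$ along each sample path. Let $u\le t\le\tau$. The minimum of several numbers changes by no more than the largest change among them, and $Z$ changes by at most one per slot. Hence
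\begin{equation}\label{eq:Zfluct}
\abs{Z(t)-Z(u)+(1-\epsilon)(t-u)}\le H_u+\frac r4(t-u),\qquad \abs{\sigma(t)-\sigma(u)}\le\delta(t-u).
\end{equation}
Also $\Delta_\D(0)=0$, and $\Delta_\D$ changes by at most $2+2^N\delta\le3$ per slot.

Suppose that $\Delta_\D(t)>0$, and let $u$ be the earliest time such that $\Delta_\D>0$ at all of $u,\ldots,t$. Then $\Delta_\D(u)\le3$, and $\theta_\D=-r$ in slots $u,\ldots,t-1$. From the definition of $\xi_\D$ and \eqref{eq:Zfluct},
\[
\Delta_\D(t)\le3-r(t-u)+2\Big(H_u+\frac r4(t-u)\Big)+2^N\delta(t-u).
\]
Since $\sigma(t)\ge\sigma(u)-\delta(t-u)$ and $(2^N+1)\delta\le r/2$, this gives
\[
\abs{\Delta_\D(t)}-\sigma(t)\le3+2H_u-\sigma(u).
\]
If $\Delta_\D(t)\le0$, take instead the earliest $u$ such that $\Delta_\D\le0$ at all of $u,\ldots,t$. Then $\Delta_\D(u)\ge-3$ and $\theta_\D=r$ in the intervening slots, and the same inequality follows. As $H_\tau=0$, we conclude that
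\begin{equation}\label{eq:Xi}
\Xi\le3+\sum_{u<\tau}(2H_u-\sigma(u))^+ .
\end{equation}

Before $\tau$, the process $Z$ is non-increasing with values in $\{1,\ldots,K\}$. In each slot it decreases with conditional probability at least $1-\epsilon$. So it spends on average at most $1/(1-\epsilon)$ slots at each value, and for every $f\ge0$,
\begin{equation}\label{eq:occ}
\E\sum_{u<\tau}f(Z(u))\le\frac1{1-\epsilon}\sum_{z=1}^Kf(z).
\end{equation}
For $f(z)=e^{-r\delta\min(z,K-z)/16}$, the sum on the right is at most $2/(1-e^{-r\delta/16})\le64/(r\delta)$. Combining \eqref{eq:Htail}, \eqref{eq:Xi} and \eqref{eq:occ},
\[
\E[\Xi]\le3+\frac{2^{N+11}}{(1-\epsilon)r^2\delta}=3+\frac{2^{2N+13}}{(1-\epsilon)r^3}.
\]

\subsection{Proof of Lemma~\ref{lem:fast}}\label{app:fast}

Put $\gamma=(\epsilon-\epsilon_j)/2>0$ and $\rho=1-\epsilon+\gamma=1-\epsilon_j-\gamma$. Condition on $\mc{F}_t$, with $t<\tau$ and $Z(t)=z$, and let $n=\lceil z/\rho\rceil\ge z$. The quantity $Y_j(t)-Y_j(\tau)$ counts the receptions of user $j$ in slots $t,\ldots,\tau-1$. If it is less than $z$, one of two things happens.
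\begin{itemize}
\item We have $\tau-t\ge n$. Then user $j$ has fewer than $z\le\rho n$ receptions in the $n$ slots starting at $t$. By Hoeffding's inequality, the latter event has probability at most $e^{-2\gamma^2z}$.
\item We have $\tau-t\le n-1$. Then some $i\in\B$ has at least $z>\rho(n-1)$ receptions in the $n-1$ slots starting at $t$. This requires $n-1\ge z$, and has probability at most $e^{-2\gamma^2z}$ for each $i$.
\end{itemize}
Hence $\big(Z(t)-Y_j(t)+Y_j(\tau)\big)^+$ has conditional mean at most $Nze^{-2\gamma^2z}$. Bounding the maximum over $t$ by the sum and using \eqref{eq:occ},
\[
\E[F_j]\le\frac N{1-\epsilon}\sum_{z\ge1}ze^{-2\gamma^2z}<\infty .
\]

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $n=\lceil4/(1-\epsilon)\rceil$ and $\alpha=\epsilon^{2n}/6$. We may assume that $\E[T]<\infty$, and we write $m=\E[T]-K/(1-\epsilon)$. Call a slot $t<T$ \emph{good} if at most $\alpha N$ users are unserved in it, and \emph{bad} otherwise. This is determined before the erasures of the slot occur. Let $T_b$ be the number of bad slots. There are $NK$ decodings in total, and a served user decodes with probability $1-\epsilon$. Thus $NK\le(1-\epsilon)N\,\E[T-\alpha T_b]$, that is,
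\begin{equation}\label{eq:bad}
\E[T_b]\le m/\alpha .
\end{equation}

We generate the erasures as follows. For each packet $x$ and user $i$, draw in advance an independent sequence of i.i.d. erasure outcomes. Whenever $i$ is served in a good slot and its unknown constituent is $x$, use the next unused outcome of this sequence. In all other cases use a fresh independent outcome. No outcome is used twice or revealed before its use, so the channel has the correct law.

Let $\mc{A}_x$ be the set of users whose first $n$ outcomes for $x$ are all erasures. For $x\ne y$, the size of $\mc{A}_x\cap\mc{A}_y$ is binomial with mean $6\alpha N$, and for $x=y$ it is stochastically larger. Let $\mc{E}$ be the event that $\abs{\mc{A}_x\cap\mc{A}_y}>3\alpha N$ for all $x,y$. By the Chernoff bound, $\mc{E}$ fails with probability at most $K^2e^{-3\alpha N/4}$. This is at most $1/2$ if $K\le e^{\alpha N/4}$ and $N$ is large.

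Call a packet \emph{spoiled} if more than $\alpha N$ users decode it in bad slots. There are at most $T_b/\alpha$ spoiled packets. Assume that $\mc{E}$ holds, and let $x$ be unspoiled. No user of $\mc{A}_x$ decodes $x$ in any of the first $n$ good slots in which $x$ is a constituent. On the other hand, some user of $\mc{A}_x$ decodes $x$ in a good slot. So these $n$ slots exist, and in each of them all but at most $\alpha N$ users of $\mc{A}_x$ still lack $x$.

Suppose that one slot were among these $n$ for two different unspoiled packets $x$ and $y$. More than $\alpha N$ users of $\mc{A}_x\cap\mc{A}_y$ would then lack both packets and be unserved, although the slot is good. Hence the slots of different unspoiled packets are distinct, and $T\ge n(K-T_b/\alpha)$ on $\mc{E}$. Taking expectations,
\[
\E[T]+\frac n\alpha\E[T_b]\ge\frac{nK}2\ge\frac{2K}{1-\epsilon}.
\]
With \eqref{eq:bad}, this gives $(1+n/\alpha^2)\,m\ge K/(1-\epsilon)$. The theorem follows with $c_2=\min\{\alpha/4,\ (1+n/\alpha^2)^{-1}\}$.

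\end{document}
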